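\documentclass{amsart}
\usepackage{amssymb}
\theoremstyle{plain}
 \newtheorem{thm}{Theorem}
 \newtheorem{cor}{Corollary}
 \newtheorem{lem}{Lemma}
\theoremstyle{remark}
 \newtheorem{rem}{Remark}
\newcommand{\co}{\operatorname{co}}
\renewcommand{\labelenumi}{(\roman{enumi})}

\begin{document}
\title[Isometries and Periodic Mappings]
{Fixed Points of Isometries and of Periodic Mappings}
\author{Claude}
\date{Autonomous unpublished manuscript}
\keywords{Isometry, Common fixed point, Chebyshev center,
 Normal structure, Lipschitz involution}
\subjclass[2020]{Primary 47H10, Secondary 47H20, 46B20}

\begin{abstract}
We prove that all isometries of a weakly compact convex set with normal
structure into itself have a common fixed point in the Chebyshev center.
This answers a question of Lim, Lin, Petalas and Vidalis.
We next construct a surjective isometry of a weakly compact convex subset
of $L^1$ without fixed points.
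We finally construct a Lipschitz involution of $\ell^2$ without fixed points.
This settles a problem going back to Goebel and Z{\l}otkiewicz.
\end{abstract}
\maketitle

\section{Introduction}

Let $C$ be a nonempty weakly compact convex subset of a Banach space $E$.
By an {\it isometry} on $C$ we mean a mapping $T$ from $C$ into $C$,
not necessarily surjective or affine, which preserves distances. Put
$$ r(x) = \sup_{y \in C} \| x - y \| $$
for $x \in C$. The set of minimizers of $r$ is the {\it Chebyshev center}
of $C$. The set $C$ has {\it normal structure} if every convex subset $D$
of $C$ with more than one point contains a point $x$ with
$\sup_{y \in D} \| x - y \| < \operatorname{diam} D$.
This notion was introduced in order to prove the following.

\begin{thm}[Brodskii and Milman \cite{BM}]
\label{THM:BM}
If $C$ has normal structure, then some point of the Chebyshev center of $C$
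is fixed by every surjective isometry on $C$.
\end{thm}

We consider three questions, one for each hypothesis of this theorem.

The first concerns surjectivity. Lim, Lin, Petalas and Vidalis \cite{LLPV}
asked whether some point of the Chebyshev center is fixed by {\it every}
isometry on $C$. They proved this for uniformly convex $E$, and also for
a single isometry. The question was then studied for commuting families
\cite{RV1,RV2} and for left reversible semigroups \cite{Rajesh}.
There are two difficulties. The Chebyshev center need not be invariant
\cite{RV2}, and the semigroup of all isometries need not be left reversible.
Wi\'snicki's nonlinear Ryll-Nardzewski theorem \cite{Wisnicki} needs no
reversibility, but it assumes weak continuity.

The second concerns normal structure. Alspach \cite{Alspach} found
a fixed point free isometry on a weakly compact convex subset of $L^1$.
His mapping is not surjective. So it does not decide whether surjective
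isometries have fixed points in the absence of normal structure.

The third concerns the preservation of distances, already for a group of
order two. Goebel and Z{\l}otkiewicz \cite{GZ} proved that an involution
of a closed convex set has a fixed point if its Lipschitz constant is less
than $2$. Klee \cite{Klee} had found continuous involutions of $\ell^2$
without fixed points. The problem is whether a Lipschitz involution of
a closed convex set, in any Banach space, can be fixed point free;
see \cite[Chapter 17]{GK} and \cite{KK}.

As far as we know, all three questions have remained open.
In this paper, we show that surjectivity can be removed from
Theorem \ref{THM:BM} (Corollary \ref{COR:LLPV}),
that normal structure cannot be removed even for one surjective isometry
(Corollary \ref{COR:surjective}), and that $\ell^2$ has fixed point free
Lipschitz mappings of every period $n \geq 2$ (Corollary \ref{COR:periodic}).

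The positive result has a parallel in the work of Suzuki \cite{Suzuki}.
He averaged a commutative nonexpansive semigroup into one mapping $T_\mu$.
Under the Opial property he showed that the fixed points of $T_\mu$ are
exactly the common fixed points, by excluding diametral sequences instead
of using strict convexity. Like him, we pass to a single mapping. Since an invariant mean may
not exist, we choose the isometry at random and average the distances
instead of the points. The two examples mark the limits of such averaging
arguments. They rest on other ideas, which are credited where they are used.

\section{Preliminaries}

All Banach spaces are real. We write $\co A$ for the convex hull of $A$,
and $F(\mathcal S)$ for the set of common fixed points of a family
$\mathcal S$ of mappings. The letter $C$ always denotes a nonempty weakly
compact convex subset of $E$. The function $r$ is convex and continuous,
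so it attains its minimum on every nonempty closed convex subset of $C$.

The next lemma is essentially known \cite{Lim,Landes}.
We include a proof for nets.

\begin{lem}
\label{LEM:net}
Suppose that $C$ has normal structure. Let $\{ x_\alpha \}$ be a net in $C$
and let $\rho \geq 0$ satisfy $\lim_\alpha \| x - x_\alpha \| = \rho$
for all $x \in \co \{ x_\alpha \}$. Then $\rho = 0$.
\end{lem}

\begin{proof}
Assume $\rho > 0$. The convergence is uniform on compact subsets of
$\co \{ x_\alpha \}$. So we can choose $y_1, y_2, \dots$ among the points
$x_\alpha$ such that
$$ \big| \, \| x - y_n \| - \rho \, \big| \leq \rho / n
 \quad\text{for } n \geq 2 \text{ and } x \in \co \{ y_1, \dots, y_{n-1} \} . $$
Put $z_n = (1 - 1/n) y_n + y_1 / n$ and $D = \co \{ z_n : n \geq 2 \}$.
For $2 \leq m < n$ we have $z_n - z_m = (1 - 1/n)(y_n - w)$ for some
$w \in \co \{ y_1, y_m \}$. Hence
$\| z_n - z_m \| \leq (1 - 1/n)(1 + 1/n) \rho \leq \rho$,
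and $\operatorname{diam} D \leq \rho$.
On the other hand, $\lim_n \| z - z_n \| = \rho$ for every $z \in D$.
This contradicts normal structure.
\end{proof}

Let $(\Omega, P)$ be a probability space. For a closed convex subset $D$
of $C$, we denote by $L(D)$ the set of $D$-valued elements of the Bochner
space $L^2(P;E)$, whose norm is written $\| \cdot \|_2$.
Points of $D$ are identified with constant functions.
Diestel \cite{Diestel} proved that $L(C)$ is weakly compact in $L^1(P;E)$.
The two norms induce the same topology on $L(C)$, because $C$ is bounded.
Hence every chain of nonempty closed convex subsets of $L(C)$ has nonempty
intersection.

The following combines the argument of Kirk \cite{Kirk} with a version of
the theorem of Smith and Turett \cite{ST} on normal structure in Bochner spaces.

\begin{lem}
\label{LEM:Bochner}
Suppose that $C$ has normal structure. Then every nonexpansive mapping $V$
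of a nonempty closed convex subset $K$ of $L(C)$ into itself has a fixed point.
\end{lem}

\begin{proof}
By Zorn's lemma, we may assume that $K$ has no proper nonempty closed convex
$V$-invariant subset. By the contraction principle, there is a sequence
$\{ c_n \}$ in $K$ with $\| V c_n - c_n \|_2 \to 0$.
Fix $C$-valued representatives of the $c_n$, and let $Q$ be the countable set
of their rational convex combinations. Choose a subsequence $\{ d_k \}$ of
$\{ c_n \}$ such that $\lim_k \| c - d_k \|_2$ exists for every $c \in Q$.
The function $\varphi(c) = \limsup_k \| c - d_k \|_2$ is convex and continuous,
and $\varphi(Vc) \leq \varphi(c)$. Its sublevel sets are $V$-invariant,
so it has a constant value $\delta$ on $K$.
If $\delta = 0$, then $d_k \to c_1$ and $V c_1 = c_1$.

Assume $\delta > 0$. Put $u_k^c(\omega) = \| c(\omega) - d_k(\omega) \|$.
For $c \in Q$ and $b = (c + c_1)/2$, we have
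$0 \leq 2 u_k^b \leq u_k^c + u_k^{c_1}$.
The parallelogram law in $L^2(P)$ gives
$$ \| u_k^c - u_k^{c_1} \|_2^2
 \leq 2 \| u_k^c \|_2^2 + 2 \| u_k^{c_1} \|_2^2 - 4 \| u_k^b \|_2^2
 \longrightarrow 0 . $$
After passing to a subsequence, there is a set $\Omega_0$ of measure one
on which $u_k^c - u_k^{c_1} \to 0$ for all $c \in Q$.
The functions $u_k^{c_1}$ are uniformly bounded and their norms tend to $\delta$.
Hence $\rho = \limsup_k u_k^{c_1}(\omega)$ is positive for some
$\omega \in \Omega_0$. Along a further subsequence,
$\| x - d_k(\omega) \| \to \rho$ for every $x \in \{ c(\omega) : c \in Q \}$.
By density, the same holds for every $x \in \co \{ d_k(\omega) \}$.
This contradicts Lemma \ref{LEM:net}.
\end{proof}

\section{Characterization}

In this section, we replace finitely many isometries $T_1, \dots, T_N$ on $C$
by a single one. No geometric assumption on $C$ is needed.

Let $\Omega = \{ 1, \dots, N \}^{\mathbb N}$, let $P$ be the product of the
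uniform distributions, and put
$\sigma(\omega_1, \omega_2, \dots) = (\omega_2, \omega_3, \dots)$.
Define a mapping $V$ on $L(C)$ by
\begin{equation}
\label{EQ:V}
 (V c)(\omega) = T_{\omega_1} \big( c(\sigma \omega) \big) .
\end{equation}
Since $\sigma$ preserves $P$, the mapping $V$ is an isometry.
For $x \in C$, the expectation of $V x$ is the usual average
$N^{-1} \sum_i T_i x$. The following is the counterpart of the
characterization in \cite{Suzuki}.

\begin{thm}
\label{THM:chara}
An element $c$ of $L(C)$ satisfies $V c = c$ if and only if it is almost
everywhere equal to a common fixed point of $T_1, \dots, T_N$.
\end{thm}

\begin{proof}
Sufficiency is clear. Assume $V c = c$ and put
$$ v = \iint \| c(\omega) - c(\omega') \| \, dP(\omega) \, dP(\omega') . $$
Fix $\varepsilon > 0$. There exist $n$ and a function $a$ from $\Omega$ into $E$,
depending only on the first $n$ coordinates, with
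$\int \| c - a \| \, dP < \varepsilon$.
Let $w = (w_1, \dots, w_n)$ be a word, and let $w \omega$ denote concatenation.
From $V^n c = c$ we get
$c(w \omega) = T_{w_1} \cdots T_{w_n} c(\omega)$ for almost all $\omega$.
Since $a(w \omega)$ does not depend on $\omega$,
\begin{align*}
 v &= \iint \| c(w \omega) - c(w \omega') \| \, dP(\omega) \, dP(\omega') \\
 &\leq 2 \int \| c(w \omega) - a(w \omega) \| \, dP(\omega) .
\end{align*}
Averaging over the $N^n$ words, we obtain $v \leq 2 \varepsilon$.
Thus $v = 0$, and $c$ is almost everywhere equal to some $z \in C$.
Now \eqref{EQ:V} gives $T_i z = z$ for every $i$.
\end{proof}

\section{Common Fixed Point Theorem}

We now combine Lemma \ref{LEM:Bochner} with Theorem \ref{THM:chara}.

\begin{thm}
\label{THM:main}
Suppose that $C$ has normal structure. Let $\mathcal S$ be any family of
isometries on $C$, and let $D$ be a nonempty closed convex subset of $C$
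which is invariant under $\mathcal S$. Then there exists
$z \in D \cap F(\mathcal S)$ with $r(z) = \min_{x \in D} r(x)$.
\end{thm}

\begin{proof}
We may assume that $\mathcal S$ is nonempty. Put $R = \min_D r$ and
$Z = \{ x \in C : r(x) \leq R \}$. The set $Z$ is weakly compact and convex.
By Zorn's lemma, there is a set $D_0$ which is minimal among the closed convex
$\mathcal S$-invariant subsets of $D$ meeting $Z$.

We first consider a finite subfamily $A = \{ T_1, \dots, T_N \}$.
Define $V$ by \eqref{EQ:V} and put
$$ K = \Big\{ c \in L(D_0) :
 \limsup_{n \to \infty} \| c - V^n y \|_2 \leq R \text{ for all } y \in C \Big\} . $$
This set is closed and convex. It is $V$-invariant, because
$\| V c - V^{n+1} y \|_2 = \| c - V^n y \|_2$.
It contains $D_0 \cap Z$, because $V^n y$ takes its values in $C$.
By Lemma \ref{LEM:Bochner} and Theorem \ref{THM:chara}, $K$ contains
a constant $z_A \in D_0 \cap F(A)$. For $y \in C$ and every $n$,
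$$ \| z_A - y \| = \| V^n z_A - V^n y \|_2 = \| z_A - V^n y \|_2 . $$
Therefore $\| z_A - y \| \leq R$ for all $y \in C$, that is, $z_A \in Z$.

We next order the nonempty finite subfamilies $A$ by inclusion and take
a universal subnet $\{ x_\alpha \}$ of $\{ z_A \}$. The function
$\rho(x) = \lim_\alpha \| x - x_\alpha \|$ is convex and continuous on $C$.
Each $T \in \mathcal S$ fixes $x_\alpha$ for all large $\alpha$,
so $\rho(Tx) = \rho(x)$. For $x \in D_0 \cap Z$, the set
$\{ y \in D_0 : \rho(y) \leq \rho(x) \}$ is closed, convex and invariant,
and it meets $Z$. Hence it equals $D_0$.
It follows that $\rho$ is constant on the convex set $D_0 \cap Z$,
which contains the net. By Lemma \ref{LEM:net}, this constant is $0$.
For $z \in D_0 \cap Z$ and $T \in \mathcal S$, we conclude that
$\| z - Tz \| \leq \rho(z) + \rho(Tz) = 0$.
\end{proof}

Taking $D = C$, we obtain the answer to the question in \cite{LLPV}.

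\begin{cor}
\label{COR:LLPV}
If $C$ has normal structure, then some point of the Chebyshev center of $C$
is fixed by every isometry from $C$ into $C$.
\end{cor}

\section{Surjective Isometries}

In this section, we drop normal structure. As in Alspach's example, we view
a function as the region under its graph. Inversion of distribution functions
is a well-known nonaffine isometry for the $L^1$ distance; see \cite{GTV}.
It exchanges the two axes of such a region. We permute infinitely many axes.

\begin{thm}
\label{THM:group}
Let $G$ be an infinite group. Then there exist a nonempty weakly compact convex
subset $C$ of a space $L^1$ and an action $\{ T(g) : g \in G \}$ of $G$ on $C$
by surjective isometries such that, for every $z \in C$ and $\varepsilon > 0$,
$$ \big| \, \| T(g) z - z \| - 1/2 \, \big| < \varepsilon $$
for all but finitely many $g \in G$.
If $G$ is countable, the space may be taken to be $L^1[0,1]$.
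\end{thm}

\begin{proof}
Let $e$ be the identity of $G$. Put $Y = [0,1]^{G \setminus \{e\}}$ and
$X = [0,1]^G = [0,1] \times Y$. Give both spaces the coordinatewise order,
the product of the Borel $\sigma$-algebras, and the product $m$ of Lebesgue measures.
Let $C$ be the set of $f \in L^1(Y)$ which satisfy $\int f \, dm = 1/2$ and
have a measurable nonincreasing representative with values in $[0,1]$.
This set is nonempty and convex. It is closed, because a convergent sequence
has a subsequence converging almost everywhere, and the upper limit of
nonincreasing functions is nonincreasing.
Being uniformly integrable, $C$ is weakly compact.

Call $A \subset X$ a {\it lower set} if $x' \leq x$ and $x \in A$ imply $x' \in A$.
Let $M$ be the set of measurable lower sets of measure $1/2$, identified
modulo null sets, with the metric $m(A \triangle B)$. For $A \in M$, let
$(\Phi A)(y)$ be the length of the section $\{ t : (t,y) \in A \}$.
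Then $\Phi A \in C$. The sections are initial intervals of $[0,1]$,
so Fubini's theorem gives
$$ \| \Phi A - \Phi B \| = m(A \triangle B) . $$
Each $f \in C$ is the image of the lower set $\{ (t,y) : t < f(y) \}$.
Thus $\Phi$ is an isometry from $M$ onto $C$.

The group acts on $X$ by $(g x)_h = x_{g^{-1} h}$. This action preserves the
order and the measure, so it induces an action on $M$ by surjective isometries.
Put $T(g) \Phi A = \Phi(g A)$.

Fix $A \in M$ and $\eta > 0$. Choose a measurable set $B$, depending only on the
coordinates in a finite set $F$, with $m(A \triangle B) < \eta$.
If $g \notin F F^{-1}$, then $B$ and $gB$ are independent, so
$m(B \triangle gB) = 2 m(B) (1 - m(B))$. For these $g$,
$$ \big| \, m(A \triangle gA) - 1/2 \, \big| \leq 2 \eta + 2 \eta^2 . $$
This is the required estimate. For countable $G$, the measure space $Y$
is isomorphic to $[0,1]$.
\end{proof}

The case $G = \mathbb Z$ answers the second question.

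\begin{cor}
\label{COR:surjective}
There is a surjective isometry on a nonempty weakly compact convex subset
of $L^1[0,1]$ which has no fixed point and no periodic point.
\end{cor}

We can also determine the groups for which no geometric assumption is needed.

\begin{cor}
A group $G$ is finite if and only if every action of $G$ by surjective isometries
on a nonempty weakly compact convex set has a common fixed point.
\end{cor}

\begin{proof}
By Theorem \ref{THM:group}, only finite $G$ remains, and for it the argument
is classical. Let $C$ be a minimal nonempty closed convex invariant set and
fix $x \in C$. The convex invariant function
$\varphi(y) = \max_g \| y - T(g) x \|$ is constant on $C$.
At $y = |G|^{-1} \sum_g T(g) x$, its value is at most $(1 - 1/|G|) \varphi(x)$.
Hence $\varphi(x) = 0$.
\end{proof}

\section{Periodic Mappings}

In this section, we construct the Lipschitz involution. We use the parallel
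transport map on a Hilbert space of paths, familiar from the work of Terng and
Thorbergsson \cite{TT}. It fibers that space over a sphere. In infinite
dimensions the fibration has a Lipschitz section, so rotations of the sphere
can be lifted.

Let $H$ be a separable infinite dimensional Hilbert space with unit sphere $\Sigma$.
Let $\mathfrak g$ be the space of skew-symmetric Hilbert--Schmidt operators on $H$,
with the Hilbert--Schmidt norm. Put $\mathcal H = L^2([0,1]; \mathfrak g)$.
This Hilbert space is isometric to $\ell^2$.
For $a \in \mathcal H$, let $g_a$ be the absolutely continuous operator-valued
solution of the linear equation
$$ g_a'(t) = g_a(t) a(t), \qquad g_a(0) = I . $$
Each $g_a(t)$ is invertible and $(g_a g_a^*)' = 0$, so $g_a(t)$ is orthogonal.
Define, pointwise in $t$,
$$ a * b = g_b^{-1} a g_b + b
 \quad\text{and}\quad \bar a = - g_a a g_a^{-1} . $$
Differentiation shows $g_{a * b} = g_a g_b$ and $g_{\bar a} = g_a^{-1}$.
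Since $a = g_a^{-1} g_a'$, the path $g_a$ determines $a$.
Hence $(\mathcal H, *)$ is a group with identity $0$, in which $\bar a$ is the
inverse of $a$. Conjugation by an orthogonal operator preserves the norm of
$\mathfrak g$, so $\| \bar a \| = \| a \|$ and $\| a * b - b \| = \| a \|$.

\begin{lem}
\label{LEM:estimates}
For $a_1, a_2, b_1, b_2 \in \mathcal H$ and $t \in [0,1]$, the following hold:
\begin{enumerate}
\item $\| g_{b_1}(t) - g_{b_2}(t) \|_{\mathrm{op}} \leq \| b_1 - b_2 \|$;
\item $\| a_1 * b_1 - a_2 * b_2 \|
 \leq \| a_1 - a_2 \| + (1 + 2 \| a_1 \|) \| b_1 - b_2 \|$;
\item $\| \bar a_1 - \bar a_2 \| \leq (1 + 2 \| a_1 \|) \| a_1 - a_2 \|$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $(g_{b_1} g_{b_2}^{-1})' = g_{b_1} (b_1 - b_2) g_{b_2}^{-1}$.
Integrating, we obtain (i).
For orthogonal $g, h$ and $u_1, u_2 \in \mathfrak g$,
$$ \| g^{-1} u_1 g - h^{-1} u_2 h \|
 \leq 2 \| g - h \|_{\mathrm{op}} \| u_1 \| + \| u_1 - u_2 \| . $$
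This inequality and (i) yield (ii) and (iii).
\end{proof}

It is essential that the constant in (ii) does not depend on $b_1$ or $b_2$.

Nowak \cite{Nowak} and Benyamini and Sternfeld \cite{BS} proved that there is
a Lipschitz mapping $R$ from the closed unit ball of $H$ onto $\Sigma$ with
$Rx = x$ for $x \in \Sigma$. Put $p = R(0)$ and define
$$ \pi(v) = g_v(1) p $$
for $v \in \mathcal H$. Then $\pi$ is a nonexpansive mapping into $\Sigma$ by
Lemma \ref{LEM:estimates} (i), and $\pi(a * v) = g_a(1) \pi(v)$.

\begin{lem}
\label{LEM:section}
There is a bounded Lipschitz mapping $s$ from $\Sigma$ into $\mathcal H$
such that $\pi(s(x)) = x$ for all $x \in \Sigma$.
\end{lem}

\begin{proof}
Let $y, z \in \Sigma$ satisfy $\| y - z \| \leq 1$, and let $\theta \in [0, \pi/3]$
be the angle between them. Define $A(y,z) \in \mathfrak g$ by
$$ A(y,z) u = \frac{\theta}{\sin \theta}
 \big( \langle u, y \rangle z - \langle u, z \rangle y \big) , $$
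where the factor is $1$ if $\theta = 0$.
This operator generates the rotation through $\theta$ in the plane of $y$ and $z$,
so $\exp(A(y,z)) y = z$. The factor is a Lipschitz function of
$\cos \theta = \langle y, z \rangle \in [1/2, 1]$.
Hence $A$ is bounded and Lipschitz.

Fix an integer $n$ larger than the Lipschitz constant of $R$.
For $x \in \Sigma$, put $x_j = R(jx/n)$. Then $x_0 = p$, $x_n = x$ and
$\| x_j - x_{j-1} \| \leq 1$. Let $a_j(x) \in \mathcal H$ be the constant function
with value $A(x_{j-1}, x_j)$, and put
$$ s(x) = a_n(x) * \cdots * a_1(x) . $$
The mapping $s$ is bounded, and it is Lipschitz by Lemma \ref{LEM:estimates} (ii).
Since $g_{a_j(x)}(1) x_{j-1} = x_j$, we have $\pi(s(x)) = x$.
\end{proof}

\begin{thm}
\label{THM:lift}
There are a constant $k$ and an action $U \mapsto T_U$ of the orthogonal group
of $H$ on $\mathcal H$ such that every $T_U$ is $k$-Lipschitz and
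$$ \inf_{x \in \Sigma} \| Ux - x \| \leq \| T_U v - v \| \leq k $$
for all $v \in \mathcal H$.
\end{thm}

\begin{proof}
For orthogonal $U$ and $v \in \mathcal H$, put $x = \pi(v)$ and
$$ a_U(v) = s(Ux) * \overline{s(x)}, \qquad T_U v = a_U(v) * v . $$
The operator $g_{s(x)}(1)^{-1}$ sends $x$ to $p$, and $g_{s(Ux)}(1)$ sends $p$ to $Ux$.
Hence $\pi(T_U v) = U \pi(v)$. For another orthogonal operator $W$, it follows that
$$ T_W T_U v
 = s(WUx) * \overline{s(Ux)} * s(Ux) * \overline{s(x)} * v = T_{WU} v . $$
Also $T_I$ is the identity. So we have an action.

By Lemmas \ref{LEM:estimates} and \ref{LEM:section}, there is a constant $L$,
independent of $U$, such that $a_U$ is $L$-Lipschitz and bounded by $L$.
By Lemma \ref{LEM:estimates} (ii), $T_U$ is $k$-Lipschitz with $k = 1 + 3L$.
Finally, since $\pi$ is nonexpansive,
$$ \| Ux - x \| = \| \pi(T_U v) - \pi(v) \|
 \leq \| T_U v - v \| = \| a_U(v) \| \leq k . \qedhere $$
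\end{proof}

Regard $H$ as a complex Hilbert space, and let $U$ be multiplication by
a primitive $n$-th root of unity. Then $\| Ux - x \|$ is a positive constant on
$\Sigma$, and we obtain the answer to the third question.

\begin{cor}
\label{COR:periodic}
There is a constant $k$ such that, for every $n \geq 2$, some $k$-Lipschitz mapping
$T$ from $\ell^2$ onto itself satisfies $T^n = I$ and $\inf_v \| Tv - v \| > 0$.
In particular, $\ell^2$ has a Lipschitz involution without fixed points.
\end{cor}

\begin{rem}
The problem is posed for closed convex sets, and our domain is the whole space.
We have not produced a bounded invariant convex set. So the variant of the problem
for bounded sets, in particular for the unit ball of $\ell^2$, is not settled here.
\end{rem}

\end{document}
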